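\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Exact Bounds and Asymptotic Scaling of Dynamical Heterogeneity
in Elastic and Driven Granular Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of two-dimensional granular fluids relate the dynamic
susceptibility, the dynamic correlation length and the relaxation time
by $\chi_4\propto\xi^{1.6}$ and $\tau_\alpha\propto\xi^{1.5}$. We
determine the asymptotic values of these exponents analytically. For any
coefficient of restitution $\varepsilon$, Galilean invariance yields an
exact bound of the form $\chi_4(t)\gtrsim t^4/R^d$, where $R$ is the
distance over which a perturbation has spread. For hard disks and
spheres in equilibrium we prove, at arbitrarily high density, that
$R\lesssim t$ up to powers of $\ln t$ and of the chemical potential
$\mu$. If $\tau_\alpha$ outgrows every power of $\mu$ and static
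correlations are not longer ranged than $\tau_\alpha$, it follows that
$\chi_4=\xi^{2+o(1)}$ and $\tau_\alpha=\xi^{1+o(1)}$ in 2d. In 3d,
$\chi_4\ge\tau_\alpha^{1-o(1)}$. The results hold for every
$\varepsilon$ under a drive that obeys detailed balance. For other
Galilean invariant drives they are conditional on ballistic spreading.
\end{abstract}

\maketitle

Close to dynamical arrest, liquids, colloids and granular fluids separate
into transient regions of slow and fast particles~\cite{book}. The
strength of this dynamical heterogeneity is measured by the susceptibility
$\chi_4(t)$, and its range $\xi(t)$ by the four-point structure factor
$S_4(q,t)$. For driven hard disks at the relaxation time $\tau_\alpha$,
Avila {\it et al.}~\cite{Avila2014} found $\chi_4\propto\xi^{d-p}$ with
$d-p\approx1.6$, independently of the coefficient of restitution
$\varepsilon$, and $\tau_\alpha\propto\xi^z$ with $z\approx1.5$. A later
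analysis showed the fractal dimension of slow clusters rising with density
from $1.65$ to $1.91$~\cite{Avila2016}. Newtonian 2d liquids give
$d-p\approx1.5$ and $z\approx1$~\cite{FS2015}, and their four-point
functions are strongly affected by long-wavelength
vibrations~\cite{Shiba}. Analytical results are more limited. Toninelli
{\it et al.}~\cite{Toninelli} computed the phonon contribution to $\chi_4$
in a harmonic medium, where it grows as a power of $t$, and argued
phenomenologically that it survives until $\tau_\alpha$. The known exact
lower bounds follow from the linear response to density or
energy~\cite{Berthier,Lechenault}. They scale as
$(\partial\ln\tau_\alpha/\partial\phi)^2$, with $\phi$ the packing
fraction, which for activated dynamics is only a power of
$\ln\tau_\alpha$. To our knowledge, neither $d-p$ nor $z$ has been derived
from the microscopic dynamics of a fluid.

Here we bound $\chi_4$ and $\xi$ {\it from both sides}, with no harmonic,
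hydrodynamic or mode-coupling approximation. In 2d the bounds meet at the
level of exponents and give $d-p=2$ and $z=1$. We use two ingredients. The
first is a projection on pairs of momenta, an idea that Prosen and Doyon
used to bound transport coefficients~\cite{Prosen,Doyon}. For the overlap
of a particle with its earlier position, Galilean invariance fixes this
projection exactly at all times. The second is a proof that perturbations
of a dense hard particle system spread at a speed that is only polynomial
in the chemical potential. It builds on the cluster construction of the
dynamics~\cite{Alexander} and is analogous to propagation bounds for
oscillator lattices~\cite{Marchioro}.

We consider hard disks ($d=2$) or spheres ($d=3$) in a periodic box of side
$L$, with radii between $1$ and $3/2$ and masses between $1$ and $4$. This
includes the mixture of Refs.~\cite{Avila2014,Avila2016}. A collision
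multiplies the normal relative velocity by $-\varepsilon$, and the
particles may also receive random kicks. We require the dynamics to be well
defined, translation invariant and Galilean covariant: for fixed random
numbers, adding ${\bf u}$ to all initial velocities adds ${\bf u}s$ to all
positions at time $s$. This is true for kicks that depend only on relative
coordinates, and false for substrate friction or Brownian dynamics. The
initial ensemble is translation invariant, with mean particle number
$N=\rho L^d$ and velocities
\begin{equation}
{\bf v}_j={\bf v}_j^0+\sqrt\theta\,{\bf g}_j .
\label{eq:init}
\end{equation}
The ${\bf g}_j$ are standard Gaussian vectors, independent of each other
and of everything else, and the positions and ${\bf v}_j^0$ are otherwise
arbitrary. Every run started from Maxwellian velocities has this form.
Measurements begin after an arbitrary waiting time $t_0$.

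By {\it equilibrium} we mean the grand canonical state at unit temperature,
with total activity $e^\mu\ge1$, evolving with $\varepsilon=1$ and no
kicks. There we can take $\theta=1/4$ and $t_0=0$. The symbols $c,C$ denote
positive constants that depend only on $d$ and, out of equilibrium, on
$\rho$ and $\theta$. In equilibrium the insertion probability is at least
$1-C\rho$, so $\rho\ge e^\mu(1-C\rho)$ and hence $\rho\ge c$.

Let $\Delta{\bf r}_i={\bf r}_i(t_0+t)-{\bf r}_i(t_0)$ and
$w_i=w(\Delta{\bf r}_i)$, with $|w|\le1$. The usual choices are
$w=\cos({\bf k}\cdot\Delta{\bf r})$ and the step overlap, equal to $1$ for
$|\Delta{\bf r}|<a$ and to $0$ otherwise. We write $\langle\cdots\rangle$
for the ensemble average and $\overline{f_i}=\langle\sum_if_i\rangle/N$ for
the average per particle. The mean overlap $Q=\overline{w_i}$ equals $1/e$
at $t=\tau_\alpha$. We define
\begin{equation}
S_4({\bf q},t)=\frac1N\Big\langle\Big|\sum_i(w_i-Q)\,
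e^{i{\bf q}\cdot{\bf r}_i(t_0)}\Big|^2\Big\rangle
\end{equation}
and $\chi_4=S_4({\bf 0},t)$~\cite{note-ensemble}. We take $1/\xi$ to be the
smallest $|{\bf q}|$ at which $S_4\le\chi_4/2$. For an Ornstein-Zernike
peak this is the usual length, but no line shape is assumed. We also need
the one-particle quantity
\begin{equation}
\kappa=\nabla_{\bf u}^2\,\overline{w(\Delta{\bf r}_i+{\bf u})}\,
\big|_{{\bf u}=0}.
\end{equation}
For the cosine, $\kappa=-k^2Q$, so $|\kappa|=k^2/e$ at $\tau_\alpha$. The
step overlap is treated below.

Three auxiliary lengths enter the bounds. Distances are those of the
periodic box, and each length is taken as small as its definition allows.

(i) Redraw ${\bf g}_j$ for all particles that start farther than $r$ from
particle $i$, and let $P(r)$ be the probability, per particle, that
$\Delta{\bf r}_i$ changes. The {\it influence radius} $R\ge3$ is such that
$P(r)\le(3r)^{-2d-2}$ for all $r\ge R$.

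(ii) Divide the box into cubic cells of side between $1/2$ and $1$, so that
each holds at most one center. Let $f_x=(w_i-Q)\varphi({\bf r}_i(t_0))$ if
particle $i$ is in cell $x$ at time $t_0$, and $f_x=0$ if the cell is
empty. Here $\varphi$ is any function with $|\varphi|\le1$, and
$\langle f_x\rangle=0$ by translation invariance. The {\it range}
$R_4\ge1$ is such that $|\langle f_xf'_y\rangle|\le|x-y|^{-d-3}$ for
$|x-y|\ge R_4$ and all $\varphi,\varphi'$.

(iii) In equilibrium, take two balls of radius $r/3$ whose centers are a
distance $r$ apart. The {\it static length} $\xi_s$ is such that, for
$r\ge\xi_s$, any two functions of the configurations in the respective
balls, each bounded by $1$, have covariance at most $r^{-d-4}$.

Our results are the following, all uniform in $L$. For any $\varepsilon$,
$\phi$ and $t_0$, and whenever $\theta t^2|\kappa|\ge1$,
\begin{equation}
\chi_4(t)\ \ge\ \frac{(\theta t^2|\kappa|-1)^2}{2d\,(2R+1)^d}.
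\label{eq:lower}
\end{equation}
For any $\varepsilon$, $\phi$, $t_0$ and $t$,
\begin{equation}
\chi_4\le C\min\{\max(\xi,1),R_4\}^d,\qquad
\xi^2\le\frac{CR_4^{d+2}}{\chi_4}.
\label{eq:upper}
\end{equation}
In equilibrium, for all $\mu\ge0$ and $t\ge1$,
\begin{equation}
R\le Ct\lambda^\nu,\qquad R_4\le C(t\lambda^\nu+\xi_s),
\label{eq:cone}
\end{equation}
where $\lambda=1+\mu+\ln t$ and $\nu=(d+1)(d^2+d+1)+2$. We have not tried
to optimize $\nu$.

The content of Eq.~(\ref{eq:lower}) is simple. A region of size $R$ has a
random drift velocity of order $(\theta/R^d)^{1/2}$, which its surroundings
have no time to remove. The drift changes the overlaps of $R^d$ particles
coherently, by an amount of order $\kappa\theta t^2/R^d$. For $R\propto t$
this amount does not decrease with time if $d=2$.

To prove Eq.~(\ref{eq:lower}), let $E$ denote the average over the
${\bf g}_j$ alone. For a symmetric set $J$ of ordered pairs of particles,
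chosen independently of the ${\bf g}_j$, define
\begin{equation}
A_J=\sum_{(j,j')\in J}({\bf g}_j\cdot{\bf g}_{j'}-d\,\delta_{jj'}).
\end{equation}
Wick's theorem gives $EA_J=0$ and $EA_J^2=2d|J|$. Shifting every
${\bf g}_j$ by ${\bf y}$ is a Galilean boost, and therefore
\begin{equation}
E\Big[w_i\prod_je^{{\bf y}\cdot{\bf g}_j-y^2/2}\Big]
=E\,w(\Delta{\bf r}_i+\sqrt\theta\,t\,{\bf y}).
\end{equation}
Taking the Laplacian at ${\bf y}=0$, we obtain the exact identity
\begin{equation}
\overline{w_iA_{\rm all}}=\theta t^2\kappa ,
\label{eq:ward}
\end{equation}
in which the sum runs over all pairs.

Now let $J$ be the set of pairs, including $j=j'$, with initial separation
at most $2R$, and let $J'$ be its complement. We show that $J'$ contributes
little to Eq.~(\ref{eq:ward}). Put $r_n=2^nR$, and let $w_i^{(n)}$ be the
average of $w_i$ over the ${\bf g}_j$ of particles that start farther than
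$r_n$ from $i$. For large $n$, $w_i^{(n)}=w_i$. Every pair in $J'$ has a
member farther than $R$ from $i$, so $E[w_i^{(0)}A_{J'}]=0$. A variance is
half the mean square difference of two independent draws, so
\begin{equation}
\overline{(w_i^{(n+1)}-w_i^{(n)})^2}\le
\overline{(w_i-w_i^{(n)})^2}\le2P(r_n).
\end{equation}
The increment $w_i^{(n+1)}-w_i^{(n)}$ is correlated only with those pairs
of $J'$ that lie within $r_{n+1}$ of $i$. At most $(r+1)^d$ centers fit in
a ball of radius $r$, so there are at most $(3r_n)^{2d}$ such pairs. The
Cauchy-Schwarz inequality gives
\begin{equation}
|\overline{w_iA_{J'}}|\le2\sqrt d\sum_{n\ge0}(3r_n)^d\sqrt{P(r_n)}
\le\frac{4\sqrt d}{3R}<1 .
\end{equation}
Since $EA_J=0$ and $\langle|J|\rangle\le N(2R+1)^d$, it follows that
\begin{align}
N(\theta t^2|\kappa|-1)&\le\Big|\Big\langle A_J\sum_i(w_i-Q)\Big\rangle\Big|
\nonumber\\
&\le[2dN(2R+1)^d]^{1/2}\,[N\chi_4]^{1/2},
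\end{align}
which is Eq.~(\ref{eq:lower}).

For Eq.~(\ref{eq:upper}), fix a smooth, rapidly decaying function
$\psi_0\ge0$ whose Fourier transform is supported in $|{\bf q}|<1$. Let
$\psi$ be the periodic sum of $\psi_0({\bf r}/\xi')$, with
$\xi'=\max(\xi,1)$, and let $Y=\sum_i(w_i-Q)\psi({\bf r}_i(t_0))$. All
wave vectors present in $\psi$ have $S_4\ge\chi_4/2$. Parseval's identity
then gives
$\langle Y^2\rangle\ge\frac12\rho\chi_4\int\psi^2\ge c\chi_4\xi'^d$. The
hard core implies $|Y|\le C\xi'^d$, so $\chi_4\le C\xi'^d$.

Next, writing $\chi_4$ as a sum over pairs of cells gives
$\chi_4\le CR_4^d$ directly. In $\chi_4-S_4({\bf q})$, a pair of cells
$x,y$ carries the additional factor
$\frac12|(e^{i\alpha}-1)-(e^{i\beta}-1)|^2$, where $\alpha$ and $\beta$ are
the phases of the two particles measured from the center of $x$. This is a
sum of four products of one-particle functions, each at most
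$Cq^2(1+|x-y|)^2$. Summing over cells, we get
$\chi_4-S_4({\bf q})\le Cq^2R_4^{d+2}$. Evaluating this at
$|{\bf q}|=1/\xi$ completes Eq.~(\ref{eq:upper}).

We now prove Eq.~(\ref{eq:cone}). A perturbation can travel quickly only
along chains of nearly touching particles. Bounding the $n$-particle
densities by $e^{n\mu}$ would exclude such chains only for gaps
exponentially small in $\mu$. The resulting speed could exceed
$\tau_\alpha$ itself, so a finer estimate is needed. Call a particle
$h$-{\it tight}, for $h\le1$, if its gap to some other particle is at most
$h$. The two centers are then within a distance $4$. Let
$\Lambda\ge\max(\mu,\Lambda_0)$, with $\Lambda_0$ a large constant, and put
\begin{equation}
\ell=\Lambda^{d+1},\qquad h_*=\ell^{-d(d+1)} .
\end{equation}
We claim that, for $L\ge2^{d+2}\ell$, {\it a given ball of radius $\ell$
contains fewer than $\ell/8$ particles that are $h_*$-tight, except with
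probability $Ce^{-\Lambda}$.}

The claim rests on a dilation estimate. Take a ball $B$ of radius
$b\in[\ell,2^d\ell]$ centered at the origin, and let $h'=h\ell^{-d-1}$. Call
a particle in $B$ {\it blocked} if its center is within $h$ of the surface,
or if its gap to a particle outside $B$ is at most $h$. Consider the event
that at most $m$ particles are blocked, with $m\ge1$, and that the others
contain at least $n$ disjoint pairs with gaps at most $h'$. We show that
\begin{equation}
\text{Prob}\le Ce^{2m\Lambda-n}.
\label{eq:dilation}
\end{equation}
Condition on the particles outside $B$, and let $\Xi$ be the grand
partition function inside. Dropping the constraints that involve blocked
particles, we can integrate these out at the cost of a factor
$\sum_{j\le m}(e^\mu|B|)^j/j!\le e^{1+2m\Lambda}$. Map the remaining
centers ${\bf x}_i$ to
\begin{equation}
{\bf y}_i=(1+\delta){\bf x}_i+\boldsymbol\eta_i,\qquad\delta=h/2b,
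\end{equation}
with independent $\boldsymbol\eta_i$, uniform in a ball of radius $\delta$.
No separation decreases, because all separations are at least $2$, and no
particle moves by more than $h$. Hence the ${\bf y}_i$ form an allowed
configuration in $B$.

Change variables from ${\bf x}$ to ${\bf y}$, with a Jacobian factor at
most $1$. The weight of the unblocked configurations is then at most $\Xi$
times the largest probability, over allowed ${\bf y}$, that the points
$({\bf y}_i-\boldsymbol\eta_i)/(1+\delta)$ contain $n$ disjoint pairs with
gaps in $[0,h']$. For fixed ${\bf y}$ there are at most $C\ell^d$ candidate
pairs. For one pair, the condition confines $\boldsymbol\eta_i$ to a
spherical shell of thickness at most $2h'$. The part of any sphere that
lies inside a ball has no more area than the surface of that ball, so the
condition has probability at most $2dh'/\delta\le C\ell^{-d}$. Disjoint
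pairs are independent. The total is thus at most $C^n/n!\le e^{eC}e^{-n}$,
which proves Eq.~(\ref{eq:dilation}).

We apply this estimate $d$ times, gaining a factor $\ell/\Lambda$ each time.
Let $D=5^d$, which bounds the number of centers within a distance $4$ of a
point. For $j=0,\dots,d$ define
\begin{gather}
b_j=2^{d-j}\ell,\qquad h_j=\ell^{-j(d+1)},\nonumber\\
M_j=(b_0+1)^d\,(120D\Lambda/\ell)^j ,
\end{gather}
and let $N_j$ count the $h_j$-tight particles within radius $b_j$. Always
$N_0\le M_0$. Suppose that $N_j\le M_j$ but $N_{j+1}>M_{j+1}$. Take $h=h_j$
and choose $b$ uniformly in $[b_{j+1}+9,b_j]$, an interval of length at
least $\ell/2$. A given particle is blocked for a set of $b$ of length at
most $4$ if it is $h_j$-tight, and at most $h_j$ otherwise. The mean number
of blocked particles is therefore at most
$2(4M_j+h_jM_0)/\ell\le10M_j/\ell$. For at least half of the radii, the
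number is at most $m=20M_j/\ell$, and $m\ge1$ because $j<d$.

On the other hand, a greedy choice among the $N_{j+1}$ tight particles and
their partners yields at least $n=M_{j+1}/2D=3m\Lambda$ disjoint pairs with
gaps at most $h_{j+1}$. They lie within radius $b_{j+1}+4$, so none is
blocked. Averaging Eq.~(\ref{eq:dilation}) over $b$ shows that our
supposition has probability at most $2Ce^{-m\Lambda}\le2Ce^{-\Lambda}$.
Outside these $d$ events, $N_d\le M_d\le C\Lambda^d<\ell/8$, as claimed.

Now take two copies of the system, each distributed according to
equilibrium, whose initial states coincide in a ball $B_r$ of radius
$r\ge t\Lambda^\nu$. We may assume that $B_r$ does not cover the box, so
the condition on $L$ holds. Divide time into steps of length
$s_0=h_*/3\Lambda$, and join particles into clusters when their gaps are at
most $h_*$. Except with probability $Cr^{d+1}e^{-\Lambda}$, both copies
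have the following two properties up to time $t$.

First, at the start of each step, every cluster that meets $B_r$ has fewer
than $\ell/8$ particles, and thus a diameter below $\ell/2$. Indeed, a
larger cluster would put $\ell/8$ tight particles within a distance $\ell$
of the center of any unit ball that it meets. By stationarity, we can apply
the claim to $Cr^d$ unit balls covering $B_r$ at each of the fewer than $r$
steps.

Second, no particle in $B_r$ is ever faster than $\Lambda$. Such a particle
must be present initially, enter through the surface, or emerge from a
collision. The expected number of these events is given by equilibrium
densities and fluxes. The one- and two-particle densities are at most
$e^\mu$ and $e^{2\mu}$, so this number is at most
$Cr^dt\,e^{2\mu-\Lambda^2/4}$.

Suppose that the copies coincide within a radius $r'\le r$ at the start of
a step. A cluster with a member within radius $r'-\ell$ is then the same in
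both. During the step no particle in $B_r$ moves by more than $h_*/3$, so
this cluster evolves in isolation, identically in both copies. At the end
of the step the copies therefore coincide within radius $r'-2\ell$. The
total loss of radius is at most $2\ell(t/s_0+1)\le8t\Lambda^{\nu-1}<r/2$. A
particle that starts within unit distance of the center moves by at most
$\Lambda t<r/4$, and so has the same trajectory in both copies. We choose
$\Lambda=\Lambda_0+\mu+20\ln r$. The failure probability is then at most
$r^{-16}$, and the condition $r\ge t\Lambda^\nu$ holds for all
$r\ge R_0=Ct\lambda^\nu$.

Redrawing the ${\bf g}_j$ far from the occupant of a given cell produces
such a second copy. Summing over cells gives $P(r)\le C(r-1)^{-16}$ for
$r\ge R_0+1$, and hence $R\le CR_0$. Redrawing everything outside a ball
from its conditional equilibrium distribution also produces such a copy.
For $|x-y|\ge3R_0$, we can therefore replace $f_x$ and $f'_y$ by their
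conditional averages, given the state in balls of radius $|x-y|/3$ around
$x$ and $y$, with rms errors at most $C|x-y|^{-8}$. Velocities are
independent once the configuration is given, so these averages have
covariance at most $C|x-y|^{-d-4}$ when $|x-y|\ge\xi_s$. Thus
$R_4\le C(R_0+\xi_s)$, which completes the proof of Eq.~(\ref{eq:cone}).

We can now extract the exponents. In 2d equilibrium, for $t\ge1$ and
$t^2|\kappa|\ge8$, the three results combine to
\begin{gather}
c\,\kappa^2t^2\lambda^{-2\nu}\le\chi_4(t)\le C(t\lambda^\nu+\xi_s)^2,
\nonumber\\
c\sqrt{\chi_4}\le\max(\xi,1),\qquad
\xi\le\frac{C(t\lambda^\nu+\xi_s)^2}{\sqrt{\chi_4}} .
\label{eq:bracket}
\end{gather}
Set $t=\tau_\alpha$, take the cosine overlap, and consider any sequence of
states along which
\begin{equation}
\tau_\alpha\to\infty,\qquad\frac{\ln(1+\mu)}{\ln\tau_\alpha}\to0,\qquad
\xi_s\le\tau_\alpha^{1+o(1)} .
\label{eq:glassy}
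\end{equation}
These conditions specify glassy slowing down, and we do not prove that a
given mixture displays it. The second is met by any divergence of
$\tau_\alpha$ at finite pressure, and also by an activated law
$\ln\tau_\alpha\propto\mu$. The third only asks that static order not
extend beyond the distance of free flight during $\tau_\alpha$. Under
these conditions Eq.~(\ref{eq:bracket}) gives
\begin{equation}
\chi_4(\tau_\alpha)=\tau_\alpha^{2+o(1)},\qquad
\xi(\tau_\alpha)=\tau_\alpha^{1+o(1)},
\label{eq:exponents}
\end{equation}
that is, $d-p=2$ and $z=1$. If $\chi_4$, $\xi$ and $\tau_\alpha$ diverge as
powers of $\phi_J-\phi$ at finite pressure, their exponents must obey
$\gamma_\chi=2\gamma_\xi=2\gamma_\tau$.

The value $z=1$ agrees with the Newtonian simulations of
Ref.~\cite{FS2015}, whereas $d-p\approx1.6$ cannot be asymptotic in the
regime (\ref{eq:glassy}). This does not conflict with the data, since the
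bounds allow $\chi_4/\xi^2$ to depend on $\mu$. A decrease of this ratio by
a factor of about $3$, over the twentyfold growth of $\xi$ in
Ref.~\cite{Avila2014}, would produce the measured slope. We do not derive
that effective value.

In 3d, the first two conditions in Eq.~(\ref{eq:glassy}) suffice to give
\begin{equation}
\chi_4(\tau_\alpha)\ge\tau_\alpha^{1-o(1)},\qquad
\xi(\tau_\alpha)\ge\tau_\alpha^{1/3-o(1)} .
\label{eq:3d}
\end{equation}
The power found in Ref.~\cite{Toninelli} for a harmonic solid is thus a
lower bound for the fluid, up to and including $\tau_\alpha$. Logarithmic
laws for $\xi(\tau_\alpha)$, such as those fitted in
Refs.~\cite{FS2015,Flenner2011}, cannot persist for Newtonian hard spheres.
The prefactor in Eq.~(\ref{eq:lower}) contains the inverse $d$th power of
the spreading speed, however, so this contribution may be small on
simulation time scales.

We next consider the step overlap and its cutoff $a$. Let $G(r)$ be the
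angular average of the distribution of $\Delta{\bf r}$, and $\Omega_d$ the
area of the unit sphere. The divergence theorem gives
$\kappa_a=\Omega_da^{d-1}G'(a)$. Equations~(\ref{eq:exponents}) and
(\ref{eq:3d}) therefore hold for every cutoff at which
$|\kappa_a|\ge\tau_\alpha^{-o(1)}$, so the exponents do not depend on $a$.
Such a cutoff always exists. An integration by parts yields
\begin{equation}
\frac{\partial}{\partial a}\frac{Q_a}{a^d}
=\frac1{a^{d+1}}\int_0^ar\kappa_r\,dr .
\end{equation}
We integrate from $a$ to $2a$, using $Q_a=1/e$ at $\tau_\alpha$ and
$Q_{2a}\le1$. In both dimensions this shows that $|\kappa_r|\ge1/(3a^2)$
for some $r\le2a$. By contrast, Galilean invariant measures of mobility,
such as bond breaking, do not couple to a boost, and the argument gives no
bound for them. The length in Eq.~(\ref{eq:exponents}) is enforced by
collective drift and need not be the size of a rearranging region, in line
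with Ref.~\cite{Shiba}.

Finally, we discuss dissipation. Equations~(\ref{eq:lower}) and
(\ref{eq:upper}) hold for every $\varepsilon$, so only
Eq.~(\ref{eq:cone}) is at issue. It too holds for every $\varepsilon$ if the
momentum-conserving kicks are delivered during collisions, in such a way
that the normal relative speed $v$ becomes
\begin{equation}
v'=\big|\varepsilon v\,{\bf e}
+\sqrt{(1-\varepsilon^2)/m_r}\;\boldsymbol\zeta\big| .
\label{eq:drive}
\end{equation}
Here $m_r$ is the reduced mass, ${\bf e}$ is a fixed unit vector in an
auxiliary plane, and $\boldsymbol\zeta$ is a standard Gaussian vector in
that plane. This is the Cercignani-Lampis rule~\cite{CL}, applied to pairs.
The mean of $v'^2$ is $\varepsilon^2v^2+2(1-\varepsilon^2)/m_r$, so the
injected energy is proportional to $1-\varepsilon^2$, as in
Ref.~\cite{Avila2014}.

In equilibrium collisions, $v$ is distributed as the modulus of a planar
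Gaussian vector with variance $1/m_r$ per component.
Equation~(\ref{eq:drive}) preserves this distribution, so the Gibbs state
is stationary~\cite{note-drive}. Give each pair of particles its own
sequence of vectors $\boldsymbol\zeta$, shared by the two copies if the pair
starts in $B_r$. The proof of Eq.~(\ref{eq:cone}) used only stationarity of
the Gibbs state and locality of the collisions, and it applies unchanged.
Equations~(\ref{eq:bracket})--(\ref{eq:3d}) then hold with constants
independent of $\varepsilon$.

This drive obeys detailed balance. For the nonequilibrium drive of
Refs.~\cite{Avila2014,Avila2016}, and for metastable fluids, we have not
proved Eq.~(\ref{eq:cone}). In those cases Eq.~(\ref{eq:exponents}) follows
if $R$ and $R_4$ are at most $(t_0+t)^{1+o(1)}$ and the waiting time is a
bounded multiple of $\tau_\alpha$; Ref.~\cite{Avila2016} waits at least
$9\tau_\alpha$. Even without that assumption, Eq.~(\ref{eq:lower}) is
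restrictive. If the values $\gamma_\chi\approx2.5$ and
$\gamma_\tau\approx2.4$ of Ref.~\cite{Avila2014} were asymptotic, with
$\kappa$ bounded away from zero, perturbations would have to reach
distances $R\gtrsim\tau_\alpha^{1.48}$. Their speed would have to grow
without bound. This can be tested by comparing two runs that differ only in
distant initial velocities.

In summary, Galilean invariance places an exact lower bound on the dynamic
susceptibility of hard particle fluids, for any inelasticity and at all
times. In equilibrium, and for an inelastic model with detailed balance, we
proved that perturbations spread ballistically up to powers of $\mu$ and
$\ln t$. Under the conditions (\ref{eq:glassy}), this fixes the 2d
exponents at $d-p=2$ and $z=1$, independently of the restitution and of the
cutoff. In 3d it raises the exact lower bound on $\chi_4$ for activated
dynamics from a power of $\ln\tau_\alpha$ to $\tau_\alpha^{1-o(1)}$. A proof
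of ballistic spreading in nonequilibrium steady states remains open.

\begin{thebibliography}{99}
\bibitem{note-drive} The step from one collision to the next preserves the
finite equilibrium flux measure, and flight times are positive almost
surely. By Poincar\'e recurrence their sum diverges, so there is no
inelastic collapse in this model.
\end{thebibliography}

\end{document}
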